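\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\def\R{\mathbb R}

\title{Radial singular solutions of Pucci's equations in punctured balls:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Birindelli, Demengel and Leoni determined all the behaviors at the origin of the positive radial solutions of Pucci's extremal equation with an inverse square potential and a superlinear absorption. We give a short proof of their existence and classification theorems, both critical exponents included. It uses only calculus in one variable and the Cauchy--Lipschitz theory.
\end{abstract}

\noindent
\emph{2020 Mathematics Subject Classification}: 35J60, 35J75, 35B40.

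\medskip
\noindent
\emph{Keywords}: Pucci's operators; Hardy potential; isolated singularities; cooperative systems.

\section{Introduction}

This note deals with the singularity at the origin of the positive radial solutions of
\begin{equation}\label{eq}
\mathcal M^+(D^2u)+\mu\frac{u}{r^2}=u^p\qquad\hbox{in } B_1\setminus\{0\}\subset\R^N ,
\end{equation}
where $r=|x|$, $p>1$ and $\mu>0$. By a \emph{solution} we always mean a positive radial function of class $C^2$ satisfying \eqref{eq}. Given $0<\lambda\le\Lambda$, Pucci's operator acts on a symmetric matrix $M$ with eigenvalues $e_1,\dots,e_N$ by
$$
\mathcal M^+(M)=\sum_{i=1}^N m(e_i),\qquad m(s)=\max\{\lambda s,\Lambda s\}.
$$
For a radial function this gives $\mathcal M^+(D^2u)=m(u'')+(N-1)\,m(u'/r)$.

In the semilinear case $\lambda=\Lambda$ the singularities were described by Guerch and V\'eron \cite{GV}, C\^{\i}rstea \cite{Ci}, and Wei and Du \cite{WD}. Bidaut-V\'eron and Chen \cite{BC} treated the quasilinear analogue. The fully nonlinear problem was solved by Birindelli, Demengel and Leoni \cite{BDL}, whose notation we keep:
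$$
\tilde N_+=\frac\lambda\Lambda(N-1)+1,\qquad
\tau=\frac{\tilde N_+-2}{2},\qquad
\bar\lambda=\Lambda\tau^2,\qquad
\tau^\pm=\tau\pm\sqrt{\tau^2-\frac\mu\Lambda}.
$$
We suppose that $\tilde N_+>2$, as is implicit in \cite{BDL}; Remark \ref{other} covers $\tilde N_+\le 2$. For $0<\mu<\bar\lambda$ one then has $0<\tau^-<\tau^+$. Set
$$
\alpha=\frac2{p-1},\qquad p^\star=1+\frac2{\tau^+},\qquad p^{\star\star}=1+\frac2{\tau^-},
$$
so that $p=p^\star$ means $\alpha=\tau^+$, and $p=p^{\star\star}$ means $\alpha=\tau^-$. Four behaviors as $r\to0$ will occur:
\begin{align}
r^{\alpha}u(r)&\to K:=\big[\Lambda(\alpha-\tau^+)(\alpha-\tau^-)\big]^{\frac1{p-1}},\label{bK}\\
r^{\tau^+}u(r)&\to c_1\quad\hbox{for some } c_1\in(0,\infty),\label{b+}\\
r^{\tau^-}u(r)&\to c_2\quad\hbox{for some } c_2\in(0,\infty),\label{b-}\\
r^{\tau^-}(-\log r)^{\tau^-/2}u(r)&\to\bar K:=\big[\Lambda\tau^-(\tau-\tau^-)\big]^{\tau^-/2}.\label{blog}
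\end{align}
The following are Theorems 1.1 and 1.2 of \cite{BDL}.

\begin{theo}\label{exist}
Let $0<\mu<\bar\lambda$ and $p>1$.
\begin{enumerate}
\item For $p<p^\star$, each of \eqref{bK}, \eqref{b+}, \eqref{b-} is realized by some solution.
\item For $p^\star\le p<p^{\star\star}$, some solution satisfies \eqref{b-}.
\item For $p=p^{\star\star}$, some solution satisfies \eqref{blog}.
\item For $p>p^{\star\star}$, some solution satisfies \eqref{bK}.
\end{enumerate}
\end{theo}

\begin{theo}\label{class}
Let $0<\mu<\bar\lambda$ and $p>1$.
\begin{enumerate}
\item For $p<p^\star$, every solution satisfies one of \eqref{bK}, \eqref{b+}, \eqref{b-}.
\item For $p^\star\le p<p^{\star\star}$, every solution satisfies \eqref{b-}.
\item For $p=p^{\star\star}$, every solution satisfies \eqref{blog}.
\item For $p>p^{\star\star}$, every solution satisfies \eqref{bK}.
\end{enumerate}
\end{theo}

The proof in \cite{BDL} rests on two comparison principles, one of them valid up to the singular point. It combines them with several families of barriers, a monotone iteration on annuli, a study of the signs of $u'$ and $u''$, and different asymptotic arguments for the different ranges of $p$. Demengel's recent extension to degenerate and singular operators \cite{D} follows the same plan.

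We need none of these tools. We work with the scale invariant quantities
$$
X=-\frac{ru'}{u},\qquad Y=r^2u^{p-1},
$$
and make two observations. First, by ellipticity, the system solved by $(X,Y)$ in the time $t=-\log r$ is cooperative: the derivative of each unknown increases with the other one. This rules out oscillations by a sign argument which is insensitive to the jumps in the coefficients of $\mathcal M^+$. The monotonicity and convexity of $u$ near the origin come out as consequences. Second, once $(X,Y)$ converges, the single identity \eqref{W} gives \eqref{b+}, \eqref{b-} and \eqref{blog}, and also excludes the exponent $\tau^+$ when $p=p^\star$.

The unknowns $X,Y$ are those used by Bidaut-V\'eron and Chen \cite[Section 4.2]{BC} in their phase plane study of the quasilinear equation, which includes the case $\lambda=\Lambda$ of \eqref{eq}. The slope $X$ appears earlier in \cite{BG}. Maia, Nornberg and Pacella \cite{MNP} used it, together with the inversion of $m$, for Pucci's equations with a source term and no potential. Three classical ideas also enter: the Keller--Osserman bound \cite{Ke,Os}, obtained here by the usual cut-off argument; the absence of oscillations in planar cooperative systems \cite[Chapter 3]{Sm}; and Wa\.zewski's shooting argument \cite{Wa}. Each is proved below in the form we need.

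Section 2 contains the two observations above. Theorem \ref{exist} is deduced from them in Section 3, and Theorem \ref{class} in Section 4.

\section{Convergence results}

We regard $X$ and $Y$ as functions of $t=-\log r\in(0,\infty)$, and a dot denotes $d/dt$. Since $X=\dot u/u$ and $r^2u''/u=\dot X+X^2+X$, equation \eqref{eq} multiplied by $r^2/u$ and the definition of $Y$ give
\begin{gather}
m(\dot X+X^2+X)+(N-1)\,m(-X)+\mu=Y,\label{eqX}\\
\dot Y=(p-1)(X-\alpha)\,Y.\label{eqY}
\end{gather}
Conversely, let $(X,Y)$ be a $C^1$ solution of this system on $(0,\infty)$ with $Y>0$. Then $u=r^{-\alpha}Y^{1/(p-1)}$ satisfies $\dot u/u=X$, so it is of class $C^2$ and solves \eqref{eq}.

The function $m$ is increasing and has a Lipschitz inverse. Thus \eqref{eqX} is equivalent to
\begin{equation}\label{f}
\dot X=f(X,Y):=m^{-1}\big(Y-\mu-(N-1)\,m(-X)\big)-X^2-X,
\end{equation}
with $f$ locally Lipschitz. Moreover, setting $H(\xi)=m(\xi^2+\xi)+(N-1)\,m(-\xi)+\mu$, we see from \eqref{eqX} that
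\begin{equation}\label{sign}
\dot X\ \hbox{ has the same sign as }\ Y-H(X).
\end{equation}
A direct computation for $\xi\ge0$, and the inequality $m(s)\ge\lambda s$ for $\xi\le0$, show that
\begin{equation}\label{H}
\begin{array}{ll}
H(\xi)=\Lambda(\xi^2-2\tau\xi)+\mu=\Lambda(\xi-\tau^-)(\xi-\tau^+)&\quad\hbox{for }\xi\ge0,\\[1ex]
H(\xi)\ge\lambda\,\xi\,(\xi+2-N)+\mu\ge\mu&\quad\hbox{for }\xi\le0.
\end{array}
\end{equation}
In particular, $\tau^-$ and $\tau^+$ are the only zeros of $H$.

\begin{prop}\label{conv}
For every solution, $(X,Y)$ has a finite limit $(\sigma,\ell)$ as $t\to\infty$, and $\dot X\to0$. Furthermore $\ell=H(\sigma)$ and $\sigma\le\alpha$, with $\sigma=\alpha$ if $\ell>0$.
\end{prop}

\begin{proof}
\emph{Step 1: $Y$ is bounded at infinity.} Fix $t_0>\pi/2$. On the interval $|\theta|\le\pi/2$, the function $Y(t_0+\theta)\cos^2\theta$ attains its maximum at an interior point $\theta$. Differentiating its logarithm twice and using \eqref{eqY}, we find that at the time $t_0+\theta$
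$$
X=\alpha(1+\tan\theta),\qquad \dot X\cos^2\theta\le\alpha .
$$
In particular $|X|\cos\theta\le2\alpha$. Since $m(s)\le\Lambda\max\{s,0\}$, equation \eqref{eqX} yields
$$
Y(t_0)\le Y(t_0+\theta)\cos^2\theta\le\Lambda(\alpha+4\alpha^2+2N\alpha)+\mu .
$$

\emph{Step 2: $Y$ converges.} At a local maximum of $Y$, \eqref{eqY} gives $X=\alpha$ and $\dot X\le0$, hence $Y\le H(\alpha)$ by \eqref{sign}. Likewise $Y\ge H(\alpha)$ at a local minimum. If we had $\liminf Y<c<\limsup Y$, then $Y$ would have a local maximum above $c$ and a local minimum below $c$, and so $c<H(\alpha)<c$. Therefore $Y$ has a limit $\ell\in[0,\infty)$.

\emph{Step 3: $X$ converges.} Suppose that $\liminf X<c<\limsup X$. As $H$ is constant on no interval, we may choose $c$ with $H(c)\ne\ell$. By \eqref{sign}, at all large times when $X=c$, the derivative $\dot X$ has the sign of $\ell-H(c)$. So $X$ can eventually cross the level $c$ in one direction only, a contradiction. Hence $X$ has a limit $\sigma\in[-\infty,\infty]$. If $\sigma$ were infinite, \eqref{f} would give $\dot X=-X^2+O(|X|)$, so that $\frac{d}{dt}(1/X)\to1$ while $1/X\to0$. Thus $\sigma$ is finite.

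Now $\dot X\to f(\sigma,\ell)$, and this limit is zero because $X$ converges. This means $\ell=H(\sigma)$. Finally, $\frac d{dt}\log Y\to(p-1)(\sigma-\alpha)$. This number cannot be positive, since $Y$ is bounded, and if it is negative then $\ell=0$.
\end{proof}

The value of $\sigma$ determines the exact behavior of $u$.

\begin{prop}\label{rate}
For every solution $u$, with $\sigma=\lim_{t\to\infty}X(t)$, one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\sigma=\alpha\notin[\tau^-,\tau^+]$, and $u$ satisfies \eqref{bK};
\item[\rm(b)] $\sigma=\tau^+<\alpha$, and $u$ satisfies \eqref{b+};
\item[\rm(c)] $\sigma=\tau^-<\alpha$, and $u$ satisfies \eqref{b-};
\item[\rm(d)] $\sigma=\tau^-=\alpha$, and $u$ satisfies \eqref{blog}.
\end{enumerate}
\end{prop}

\begin{proof}
If $\ell>0$, then $\sigma=\alpha$ and $(r^\alpha u)^{p-1}=Y\to H(\alpha)>0$. By \eqref{H}, this is (a).

Let $\ell=0$. Then $\sigma$ is one of the numbers $\tau^\pm$; call $\rho$ the other one. Since $X\to\sigma>0$ and $\dot X\to0$, for large $t$ we have $X>0$, $\dot X+X^2+X>0$ and $X\ne\rho$. For such $t$, equation \eqref{eqX} reads
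$$
\dot X+(X-\sigma)(X-\rho)=\frac Y\Lambda .
$$
Consequently the positive function $W=r^\sigma u\,|X-\rho|$ satisfies
\begin{equation}\label{W}
\frac{\dot W}{W}=X-\sigma+\frac{\dot X}{X-\rho}=\frac{Y}{\Lambda(X-\rho)} .
\end{equation}

If $\sigma<\alpha$, then $Y$ decays exponentially by \eqref{eqY}. So the right hand side of \eqref{W} is integrable at infinity, and $\log W$ has a finite limit. Hence $r^\sigma u$ has a finite positive limit, which is (b) or (c).

If $\sigma=\alpha$, then $W^{1-p}=|X-\rho|^{1-p}/Y$, and \eqref{W} becomes
$$
\frac d{dt}\left(\frac{|X-\rho|^{1-p}}{Y}\right)=\frac{(p-1)\,|X-\rho|^{1-p}}{\Lambda(\rho-X)} .
$$
The right hand side converges. Integrating and dividing by $t$, we obtain
$$
\frac1{tY}\to\frac{p-1}{\Lambda(\rho-\sigma)} .
$$
As $Y>0$, this forces $\rho>\sigma$, that is $\sigma=\tau^-$. Then $p-1=2/\tau^-$ and $\rho-\sigma=2(\tau-\tau^-)$, so that
$$
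\big(t^{\tau^-/2}\,r^{\tau^-}u\big)^{2/\tau^-}=tY\to\Lambda\tau^-(\tau-\tau^-).
$$
This is (d).
\end{proof}

\section{Proof of Theorem \ref{exist}}

If $p<p^\star$ or $p>p^{\star\star}$, then $H(\alpha)>0$. The equilibrium $(\alpha,H(\alpha))$ gives the solution $u=Kr^{-\alpha}$, which satisfies \eqref{bK}.

For the other behaviors we solve \eqref{eqY}--\eqref{f} forward from $t=0$, with $Y(0)>0$. By \eqref{eqY}, $Y$ stays positive, and it does not increase as long as $X\le\alpha$. Hence, if $X$ never leaves a closed interval $I\subset[0,\alpha]$, the trajectory is bounded and exists for all $t\ge0$. It then defines a solution in the whole of $B_1\setminus\{0\}$, with $\sigma\in I$.

\medskip
Let $p<p^\star$, that is $\tau^+<\alpha$. Fix $b\in(\tau^+,\alpha)$ and take $\tau^+<X(0)<b$ and $0<Y(0)<H(b)$. As long as $X\in I=[\tau^+,b]$, we have $H(\tau^+)=0<Y<H(b)$. By \eqref{sign}, $\dot X>0$ at $X=\tau^+$ and $\dot X<0$ at $X=b$, so $X$ never leaves $I$. The only case of Proposition \ref{rate} with $\sigma\in I$ is (b). We have found a solution satisfying \eqref{b+}.

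\medskip
Let $p\le p^{\star\star}$, that is $\tau^-\le\alpha$. Take $I=[0,\tau^-]$ and the initial data $X(0)=\xi\in I$, $Y(0)=\mu/2$. As long as $X\in I$, we have $H(\tau^-)=0<Y<\mu=H(0)$, and therefore
\begin{equation}\label{exit}
\dot X<0\ \hbox{ at } X=0,\qquad \dot X>0\ \hbox{ at } X=\tau^- .
\end{equation}
With $T$ ranging over the positive times at which the trajectory is defined, set
\begin{align*}
E_0&=\{\xi\in I:\ \hbox{for some $T$, }\ X(T)<0\ \hbox{ and }\ X<\tau^-\hbox{ on }[0,T]\},\\
E_1&=\{\xi\in I:\ \hbox{for some $T$, }\ X(T)>\tau^-\ \hbox{ and }\ X>0\hbox{ on }[0,T]\}.
\end{align*}
These sets are disjoint, and they are open in $I$ by continuous dependence on the initial data. By \eqref{exit}, if the first endpoint of $I$ reached by $X$ is $0$ then $\xi\in E_0$, and if it is $\tau^-$ then $\xi\in E_1$. In particular $0\in E_0$ and $\tau^-\in E_1$. Since $I$ is connected, some $\xi\in I$ lies in neither set, and the corresponding $X$ never leaves $I$.

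The resulting solution has $\sigma\le\tau^-\le\alpha$, which excludes cases (a) and (b) of Proposition \ref{rate}. It therefore satisfies \eqref{b-} if $p<p^{\star\star}$, and \eqref{blog} if $p=p^{\star\star}$. All four statements are proved. \qed

\begin{rema}
{\rm Since $\sigma>0$ and $\dot X\to0$, every solution satisfies $u'<0<u''$ near the origin, and so it is $C^\infty$ there. Replacing $u(r)$ by $R^\alpha u(Rr)$ with $R$ small, we may thus take the solutions in Theorem \ref{exist} to be $C^\infty$ on $\overline{B_1}\setminus\{0\}$.}
\end{rema}

\section{Proof of Theorem \ref{class}}

It suffices to read off which cases of Proposition \ref{rate} are compatible with $p$.
\begin{enumerate}
\item If $p<p^\star$, then $\alpha>\tau^+$, which leaves (a), (b) and (c).
\item If $p^\star\le p<p^{\star\star}$, then $\tau^-<\alpha\le\tau^+$, which leaves only (c).
\item If $p=p^{\star\star}$, then $\alpha=\tau^-$, which leaves only (d).
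\item If $p>p^{\star\star}$, then $\alpha<\tau^-$, which leaves only (a). \qed
\end{enumerate}

\begin{rema}\label{other}
{\rm The proof of Proposition \ref{conv} uses neither $\tilde N_+>2$ nor $\mu<\bar\lambda$. Let $N\ge2$ and $\mu>0$, and suppose that $\tilde N_+\le2$ or $\mu>\bar\lambda$. Then $H>0$ on $\R$ by \eqref{H}, so $\ell>0$ and $\sigma=\alpha$. Hence, for all $p>1$, every solution is asymptotic to the explicit solution $H(\alpha)^{1/(p-1)}r^{-\alpha}$.

In particular, both theorems hold as stated for all $N\ge2$. Indeed, for $\tilde N_+=2$ no $\mu$ is admissible, while for $\tilde N_+<2$ one has $p^\star,p^{\star\star}<1$ and only statement 4 applies.}
\end{rema}

\begin{rema}
{\rm Still assuming $\tilde N_+>2$, the same proofs apply to the operator $\mathcal M^-$, for which $m(s)=\min\{\lambda s,\Lambda s\}$. One exchanges $\lambda$ and $\Lambda$ in the definitions of $\tilde N_+$, $\tau$, $\bar\lambda$, $\tau^\pm$, $K$ and $\bar K$. The only new point is the inequality $H(\xi)\ge\mu$ for $\xi\le0$. It is clear for $\xi\le-1$. For $-1<\xi\le0$ it follows from $H(\xi)=\Lambda\xi^2+\big(\lambda(N-1)-\Lambda\big)|\xi|+\mu$, since $\lambda(N-1)>\Lambda$.}
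\end{rema}

\end{document}
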